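\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Tor}{\operatorname{Tor}}
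\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\what}{\widehat}

\begin{document}

\title[Perturbations of complete local rings]{Integrality, normality and reducedness are stable under perturbations of complete local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $a$ be a regular element of a complete noetherian local ring $R$. Duc, Nguyen and Quy asked whether $R/(a)$ remains a domain, a normal ring or a reduced ring when $a$ is replaced by a nearby element. We show that it does, in every characteristic. Hence integrality perturbs for all excellent Henselian local rings, normality for all excellent local rings, and reducedness for all Nagata local rings. We deduce this from a stronger statement that involves no ambient ring. For instance, if $A$ is a complete local (normal) domain, then every noetherian local ring of the same dimension that agrees with $A$ modulo a sufficiently high power of the maximal ideal is a (normal) domain with the same Hilbert function.
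\end{abstract}

\maketitle

\section{Introduction}

Call two noetherian local rings $A$ and $B$ \emph{$N$-close} if the rings $A/\mm_A^N$ and $B/\mm_B^N$ are isomorphic. The basic example is the pair $R/(a)$, $R/(a+\delta)$, where $(R,\mm)$ is local and $\delta\in\mm^N$. For isolated singularities over a field, the finite determinacy theorems of Samuel \cite{S56}, Hironaka \cite{Hi65} and Greuel--Pham \cite{GP19} give conditions under which close rings are isomorphic. For general singularities this fails, and one asks which features are retained. Positive answers are known for exactness of complexes \cite{E74}, Hilbert functions \cite{MQS20, ST96}, Betti numbers and local cohomology \cite{Du22a, Du22b}, and certain $F$-singularities \cite{DS24}.

Following \cite{DS24, DNQ}, we say that \emph{perturbation of a property $\mathcal P$ holds} for $(R,\mm)$ if every regular element $a\in\mm$ for which $R/(a)$ has $\mathcal P$ admits an $N$ such that $R/(a+\delta)$ has $\mathcal P$ whenever $\delta\in\mm^N$. Taking up a problem of Duarte, Duc, Nguyen and Quy \cite{DNQ} showed that perturbation of integrality, of normality and of reducedness can fail for regular local rings that are not complete. They asked the following.

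\begin{question}[{\cite[Question 1.1]{DNQ}}]
\label{quest_main}
Does perturbation of integrality, of normality and of reducedness hold for every complete noetherian local ring?
\end{question}

The partial answers in \cite{DNQ} concern two kinds of rings. For factorial rings, they cover integrality in the excellent Henselian case and reducedness in the Nagata case. For excellent complete intersections containing $\mathbb Q$, they cover Serre's conditions $(R_\nu)$, and hence normality and reducedness. Two earlier results are also close to the question. Duarte \cite[Theorem C]{Du22b} proved the stability of $(S_\nu)$ under hypotheses of excellence and equidimensionality. Polstra and Smirnov \cite{PS20}, and then Cox-Steib \cite{Co20}, proved the stability of generic separability over a Noether normalization that lifts to $R$.

We answer Question \ref{quest_main} affirmatively, also for sequences of elements. Recall that $a_1,\ldots,a_r$ is \emph{filter regular} if each $a_i$ avoids the non-maximal associated primes of $R/(a_1,\ldots,a_{i-1})$. Every regular sequence is filter regular.

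\begin{maintheorem}
Let $(R,\mm)$ be a noetherian local ring and let $a_1,\ldots,a_r\in\mm$ be a filter regular sequence. Suppose that the completion of $R/(a_1,\ldots,a_r)$ is a domain \textup{(}resp.\ normal, reduced\textup{)}. Then there is an $N\ge1$ such that for all $\delta_1,\ldots,\delta_r\in\mm^N$, the ring $R/(a_1+\delta_1,\ldots,a_r+\delta_r)$ and its completion are domains \textup{(}resp.\ normal, reduced\textup{)}. Moreover:
\begin{enumerate}[\quad \rm (1)]
\item perturbation of integrality holds for every excellent Henselian local ring;
\item perturbation of normality holds for every local G-ring, so for every excellent local ring;
\item perturbation of reducedness holds for every Nagata local ring;
\item perturbation of $(R_\nu)$ holds for every equidimensional excellent local ring and all $\nu\ge0$.
\end{enumerate}
\end{maintheorem}

Parts (1) and (2) also answer Questions 3.4 and 3.7 of \cite{DNQ}. The examples in \cite{DNQ} show that (1)--(3) do not extend to all noetherian local rings, and Example \ref{ex_R0} shows that (4) needs equidimensionality.

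The Main Theorem comes from the following result, in which neither an ambient ring nor a regular sequence appears. We write $\Sing A$ for the set of primes $\pp$ such that $A_\pp$ is not regular.

\begin{theorem}
\label{thm_intrinsic}
Let $A$ be a complete noetherian local ring. There is an $N\ge1$ such that the following hold for every noetherian local ring $B$ that is $N$-close to $A$.
\begin{enumerate}[\quad \rm (1)]
\item If $A$ is a domain and $\dim B\ge\dim A$, then $\what B$ is a domain, and $A$ and $B$ have the same Hilbert function.
\item If $A$ is reduced and equidimensional, and $A$ and $B$ have the same dimension and multiplicity, then they have the same Hilbert function.
\item If $A$ and $B$ have the same Hilbert function, then for each $\qq\in\Sing\what B$ there is $\pp\in\Sing A$ with
\[
\dim A/\pp=\dim\what B/\qq\qquad\text{and}\qquad\depth A_\pp\le\depth\what B_\qq .
\]
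In particular $\dim\Sing\what B\le\dim\Sing A$, and if $A$ is normal \textup{(}resp.\ reduced\textup{)}, then so is $\what B$.
\end{enumerate}
\end{theorem}

Thus a small perturbation of a complete (normal) domain is again a (normal) domain unless its dimension drops. This exception is unavoidable, as $B=A/\mm_A^N$ shows.

The hardest case is that in which $A$ has characteristic $p$ while $B$ contains no field. It already occurs for $a=p$. Then $A$ and $B$ have no common Noether normalization, and derivations do not suffice to compare their singular loci. We overcome the first difficulty by constructing characteristic polynomials on a truncated Rees algebra (Lemma \ref{lem_resultant}). This lets us apply strong Artin approximation, whose use for this problem we take from \cite{DNQ}. For the second, we construct a substitute for differentiation with respect to $p$ along a curve (Proposition \ref{prop_parameters}). The idea that such an extra derivative should enter the Jacobian criterion is found in work of Hochster--Jeffries \cite{HJ24} and Saito \cite{Sa22}.

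Section \ref{sect_background} collects the results we quote and some lemmas on sequences of ideals. Section \ref{sect_perturbations} contains the proofs of the theorems above and examples on their hypotheses.

\section{Background}
\label{sect_background}

All local rings are noetherian. The \emph{Hilbert function} of a local ring $A$ is $i\mapsto\ell(\mm_A^i/\mm_A^{i+1})$, and $e(\fa,A)$ denotes the multiplicity with respect to $\fa$. We put $\fa^i=(1)$ for $i\le0$, and we write $\kappa(\pp)$ for the residue field at $\pp$. For excellent, Nagata and G-rings we refer to \cite{Mat86, Stacks}.

\begin{theorem}[Ma, Quy and Smirnov {\cite[Theorem 3.7]{MQS20}}]
\label{thm_MQS}
Let $a_1,\ldots,a_r\in\mm$ be a filter regular sequence in a local ring $(R,\mm)$. For $N\gg0$ and all $\delta_i\in\mm^N$, the rings $R/(a_1,\ldots,a_r)$ and $R/(a_1+\delta_1,\ldots,a_r+\delta_r)$ have the same Hilbert function.
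\end{theorem}

\begin{theorem}[Strong Artin approximation \cite{PP75, Po86}]
\label{thm_Artin}
Consider a finite system of polynomial equations over an excellent Henselian local ring $T$. For each $c\ge1$ there is an $L$ such that every solution modulo $\mm_T^L$ is congruent modulo $\mm_T^c$ to a solution in $T$.
\end{theorem}

Fix a field $\kk$. Let $C=\kk$ if $\kk$ has characteristic zero. If $\kk$ has characteristic $p>0$, let $C$ be a Cohen ring of $\kk$, that is, a complete discrete valuation ring with uniformizer $p$ and residue field $\kk$. The next theorem is due to Cohen \cite[\S29]{Mat86}, except for separability in characteristic $p$, which is due to Gabber \cite[Th\'eor\`eme 7.1]{GO08}; see also \cite{KS18}.

\begin{theorem}[Cohen, Gabber]
\label{thm_CG}
A complete local domain $D$ with residue field $\kk$ is finite over a power series subring $T$ with the same residue field, in such a way that the extension of fraction fields is separable. Here $T\cong C[\![z_1,\ldots,z_m]\!]$ if $D$ has characteristic zero, and $T\cong\kk[\![z_1,\ldots,z_m]\!]$ otherwise.
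\end{theorem}

From now on, $S=C[\![x_1,\ldots,x_s]\!]$, with maximal ideal $\nn$, and $A=S/I$ for a proper ideal $I$. Every complete local ring with residue field $\kk$ has this form. Convergence of elements and matrices over $S$ is meant in the $\nn$-adic topology.

\begin{lemma}
\label{lem_lift}
Let $\fc$ be a proper ideal of a complete local ring $(U,\mm)$. Every local homomorphism $S\to U/\fc$ lifts to a local homomorphism $S\to U$.
\end{lemma}

\begin{proof}
The ring $S$ is formally smooth over $\ZZ$ for the $\nn$-adic topology \cite[Theorems 26.9 and 28.10]{Mat86}. A lift modulo $\mm^i$ and the given map together define a map to $U/(\mm^i\cap(\fc+\mm^{i+1}))$. By formal smoothness, this lifts to $U/\mm^{i+1}$. Now pass to the limit.
\end{proof}

\begin{definition}
A sequence of local rings $B_n=S/J_n$ \emph{approximates} $A$ if $I\subseteq J_n+\nn^n$ for all $n$.
\end{definition}

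\begin{rem}
\label{rem_sequences}
Let $B$ be $n$-close to $A$, with $n\ge2$. By Lemma \ref{lem_lift}, the map $S\to A/\mm_A^n\cong B/\mm_B^n$ lifts to $S\to\what B$. The lift is surjective, because it is so modulo $\mm_B^2$. Thus $\what B\cong S/J$ with $J+\nn^n=I+\nn^n$.

If a part of Theorem \ref{thm_intrinsic} failed for every $N$, we would therefore get a sequence of counterexamples approximating $A$. So it suffices to prove each conclusion for $n\gg0$ along every approximating sequence that satisfies the hypothesis.
\end{rem}

Let $\fa$ be an $\nn$-primary ideal. The \emph{extended Rees algebra} of $B=S/J$ is the graded ring
\[
\cR(B)=\bigoplus_{i\in\ZZ}(\fa^iB)u^{-i}\subseteq B[u,u^{-1}],\qquad\deg u=-1 .
\]
The component of degree $i$ of $\cR(B)/(u^L)$ is $\fa^i/(J\cap\fa^i+\fa^{i+L})$. In particular $\cR(B)/(u)=\gr_\fa(B)$. The next lemma is a variant of \cite[Lemma 3]{ST96} and \cite[Proposition 3.1]{Du22a}.

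\begin{lemma}
\label{lem_surjection}
Let $(B_n)$ approximate $A$, and let $L\ge1$. For $n\gg0$, the identity of $S$ induces a surjection $\cR(A)/(u^L)\to\cR(B_n)/(u^L)$.
\end{lemma}

\begin{proof}
The ideal $\bigoplus_i(I\cap\fa^i)u^{-i}$ of the noetherian ring $\cR(S)$ has generators $f_1u^{-o_1},\ldots,f_mu^{-o_m}$ with $o_j\ge0$. Choose $f_{j,n}\in J_n$ converging to $f_j$. For $n\gg0$ we have $f_{j,n}-f_j\in\fa^{o_j+L}$ for all $j$. Then for all $i$,
\begin{equation}
\label{eq_standard}
I\cap\fa^i=\sum_j\fa^{i-o_j}f_j\subseteq\sum_j\fa^{i-o_j}f_{j,n}+\fa^{i+L}\subseteq J_n\cap\fa^i+\fa^{i+L}.
\end{equation}
This is the assertion.
\end{proof}

For $\fa=\nn$, the following lemma is due to Duarte \cite[Theorem 3.6]{Du22a} and rests on Eisenbud's work \cite{E74}. We need it for general $\fa$, so we include a proof.

\begin{lemma}
\label{lem_resolution}
Let $(B_n)$ approximate $A$. Suppose that for some $\nn$-primary ideal $\fa$, the surjection $\gr_\fa(A)\to\gr_\fa(B_n)$ is bijective for $n\gg0$. Then:
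\begin{enumerate}[\quad \rm (i)]
\item there are a finite $S$-free resolution $(F_\bullet,\phi_\bullet)$ of $A$ with $F_0=S$ and, for $n\gg0$, resolutions $(F_\bullet,\phi_{\bullet,n})$ of $B_n$ by the same modules, such that $\phi_{i,n}\to\phi_i$ for all $i$;
\item $A$ and $B_n$ have the same Hilbert function for $n\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fb$ be any $\nn$-primary ideal. Call a sequence of maps $\phi_n\colon F\to F'$ of finite free modules \emph{$\fb$-uniform} if there is a $c$ such that, for $n\gg0$, we have $\im\phi_n\cap\fb^iF'\subseteq\phi_n(\fb^{i-c}F)$ for all $i$.

\textbf{Claim:} Let $F''\xrightarrow{\psi}F\xrightarrow{\phi}F'$ be an exact sequence of finite free modules. Suppose that $\psi_n\to\psi$, $\phi_n\to\phi$ and $\phi_n\psi_n=0$. Then $\ker\phi_n=\im\psi_n$ for $n\gg0$, and both $(\phi_n)$ and $(\psi_n)$ are $\fb$-uniform.

By the Artin--Rees lemma, some $c\ge0$ works for the constant sequences $\phi$ and $\psi$. Let $n$ be so large that $\phi_n-\phi$ and $\psi_n-\psi$ have entries in $\fb^{c+1}$. Suppose that $x\in\fb^iF$ and $\phi_n(x)\in\fb^{i+c+1}F'$, where $i\ge0$. Then $\phi(x)\in\fb^{i+c+1}F'$, so $\phi(x)=\phi(x')$ with $x'\in\fb^{i+1}F$. By exactness, $x-x'=\psi(w)$ with $w\in\fb^{i-c}F''$. Hence
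\[
x-\psi_n(w)=x'+(\psi-\psi_n)(w)\in\fb^{i+1}F .
\]
This element has the same image under $\phi_n$ as $x$, so the step can be repeated. Starting from $i=0$, we find that $(\phi_n)$ is $\fb$-uniform. If $x\in\ker\phi_n\cap\fb^iF$, the step can be repeated indefinitely, and Krull's intersection theorem gives $x\in\psi_n(\fb^{i-c}F'')$. This proves the claim.

For (i): With the notation of \eqref{eq_standard}, take a finite free resolution of $A$ with $\phi_1=(f_1,\ldots,f_m)$, and put $\phi_{1,n}=(f_{1,n},\ldots,f_{m,n})$. The hypothesis says that $J_n\cap\fa^i\subseteq I\cap\fa^i+\fa^{i+1}$. So \eqref{eq_standard} gives
\[
J_n\cap\fa^i=\sum_j\fa^{i-o_j}f_{j,n}+J_n\cap\fa^{i+1}\qquad\text{for all }i.
\]
By iteration and Krull's theorem, $J_n\cap\fa^i=\sum_j\fa^{i-o_j}f_{j,n}$. Thus $\im\phi_{1,n}=J_n$, and $(\phi_{1,n})$ is $\fa$-uniform.

Suppose that an $\fa$-uniform sequence $\phi_{i,n}\to\phi_i$ has been constructed. Since $\phi_{i,n}\phi_{i+1}\to0$, we can write $\phi_{i,n}\phi_{i+1}=\phi_{i,n}\epsilon_n$ with $\epsilon_n\to0$. Put $\phi_{i+1,n}=\phi_{i+1}-\epsilon_n$. By the claim, the new complex is exact at $F_i$ for $n\gg0$, and $(\phi_{i+1,n})$ is $\fa$-uniform. The construction ends after finitely many steps.

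For (ii): By (i) and the claim, $(\phi_{1,n})$ is also $\nn$-uniform, say with constant $c$. For $n\gg0$ and all $i$ we get $J_n\cap\nn^i\subseteq\phi_{1,n}(\nn^{i-c}F_1)\subseteq I+\nn^{i+1}$. So the surjection $\gr_\nn(A)\to\gr_\nn(B_n)$ is injective.
\end{proof}

Finally we record standard facts about normalized Rees algebras; compare Rees \cite{Re61}.

\begin{lemma}
\label{lem_normalization}
Let $D$ be a quotient of $S$ that is a domain of dimension $d\ge1$. The normalization $\cN(D)$ of $\cR(D)$ is a finite graded $\cR(D)$-algebra. For $L\ge1$, every associated prime $\PP$ of $\cN(D)/(u^L)$ is homogeneous and satisfies $\dim\cN(D)/\PP=d$.
\end{lemma}

\begin{proof}
The normalization of a graded domain is graded, and it is finite here because $D$ is excellent. So $\PP$ is homogeneous. It has height one by normality. It lies over $\mm_D$, since $\fa D\subseteq(u)$. Now $D$ is universally catenary and $\cN(D)$ has transcendence degree one over $D$. By the dimension formula \cite[Theorem 15.6]{Mat86}, the finitely generated $\kk$-algebra $\cN(D)/\PP$ has transcendence degree $d$.
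\end{proof}

\section{Perturbations of domains, normal rings and reduced rings}
\label{sect_perturbations}

We begin with integrality.

\begin{theorem}
\label{thm_domain}
Let $A$ be a domain, and let $(B_n)$ approximate $A$ with $\dim B_n\ge\dim A$ for all $n$. For $n\gg0$, the ring $B_n$ is a domain with the same Hilbert function as $A$.
\end{theorem}

The proof has two ingredients and is given after Proposition \ref{prop_multiplicity}. If a domain is finite of rank $e$ over a regular local ring $T$, then its elements have characteristic polynomials of degree $e$ over $T$. The first ingredient recovers part of this when $T$ maps only to a truncation of the domain.

\begin{lemma}
\label{lem_resultant}
Let $T$ be a regular local ring with regular system of parameters $t_1,\ldots,t_d$, where $d\ge1$. Let $D$ be a quotient of $S$ that is a domain of dimension $d$. Let $\fa$ be an $\nn$-primary ideal with $\fa D=(\tau_1,\ldots,\tau_d)$, and put $e=e(\fa,D)$. Let $L\ge1$, and let $\rho\colon T\to D/\fa^LD$ be a homomorphism that sends $t_i$ to $\tau_i$ and is bijective on residue fields.

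If a monic polynomial $\mu\in T[Z]$ has a root in $D/\fa^LD$, then there is a monic $\chi\in T[Z]$ of degree $e$ such that the resultant $\Res(\mu,\chi)$ lies in $\mm_T^L$.
\end{lemma}

\begin{proof}
The extended Rees algebra of $T$ with respect to $\mm_T$ is the Cohen--Macaulay domain $T[u,X_1,\ldots,X_d]/(uX_1-t_1,\ldots,uX_d-t_d)$, where $\deg X_i=1$. Let $\Lambda$ be its quotient by $u^L$. Then $\Lambda$ is a graded Cohen--Macaulay ring with
\[
\Lambda_0=T/\mm_T^L\qquad\text{and}\qquad\Lambda/(u)=\kk[X]:=\kk[X_1,\ldots,X_d].
\]
Its only associated prime is $\eta=(u)$. Since $\Lambda$ satisfies $(S_2)$, we have
\begin{equation}
\label{eq_S2}
\Lambda=\bigcap_{\Ht\xi\le1}\Lambda_\xi\qquad\text{inside }\Lambda_\eta .
\end{equation}

Write $\cR=\cR(D)$ and $\cN=\cN(D)$. The map $\rho$ extends to a graded homomorphism $\Lambda\to\cR/(u^L)$ with $u\mapsto u$ and $X_i\mapsto\tau_iu^{-1}$. This map is finite, because it is finite modulo the nilpotent element $u$. Hence $M=\cN/(u^L)$ is a finite graded $\Lambda$-module.

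\textbf{Claim:} $M_\xi$ is free of rank $e$ over $\Lambda_\xi$ for each prime $\xi$ of height at most one.

By Lemma \ref{lem_normalization}, every associated prime of $M/uM=\cN/(u)$ contracts to zero in $\kk[X]$. So $M/uM$ is torsion-free over $\kk[X]$.

We compute its rank. The ring $\gr_\fa(D)/\mm_D\gr_\fa(D)$ is a $d$-dimensional quotient of $\kk[X]$, so it equals $\kk[X]$. Hence $u\cR$ has a single minimal prime $\PP_0$, and $\cR/\PP_0=\kk[X]$. The rank over $\kk[X]$ of a finite $\cR/(u)$-module is therefore its length at $\PP_0$. With $Q=\cN/\cR$, we have an exact sequence
\[
0\to(0:_Qu)\to\cR/(u)\to\cN/(u)\to Q/uQ\to0 .
\]
As $Q$ is a torsion module and $\Ht\PP_0=1$, the module $Q_{\PP_0}$ has finite length. So the two outer terms have the same length at $\PP_0$. Thus $\cN/(u)$ has the same rank as $\cR/(u)=\gr_\fa(D)$, which is $e$.

Since $\kk[X]_\xi$ is a field or a discrete valuation ring, $(M/uM)_\xi$ is free of rank $e$. Lifting a basis gives a map $\Lambda_\xi^e\to M_\xi$. For $0\le j<L$, multiplication by $u^j$ identifies $\Lambda/u\Lambda$ with $u^j\Lambda/u^{j+1}\Lambda$, and $M/uM$ with $u^jM/u^{j+1}M$. So our map is bijective on each quotient of the finite $u$-adic filtration. This proves the claim.

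Let $y\in D/\fa^LD$ be a root of $\mu$. Multiplication by $y$ is a $\Lambda$-linear endomorphism of $M$ of degree zero. Let $\bar\chi\in\Lambda_\eta[Z]$ be its characteristic polynomial on $M_\eta$. By the claim and \eqref{eq_S2}, the coefficients of $\bar\chi$ lie in $\Lambda$.

These coefficients have degree zero. To see this, choose homogeneous elements $b_1,\ldots,b_e\in M$ that form a basis of $M_\eta$. The graded module $M/\sum\Lambda b_i$ is killed by a homogeneous element $g\notin\eta$. Write $gyb_j=\sum_ic_{ij}b_i$, with $c_{ij}$ homogeneous of degree $\deg g+\deg b_j-\deg b_i$. Every principal $l\times l$ minor of $(c_{ij})$ is homogeneous of degree $l\deg g$. The sum of these minors is $\pm g^l$ times the coefficient of $Z^{e-l}$ in $\bar\chi$. As $g$ is a non-zerodivisor, that coefficient lies in $\Lambda_0=T/\mm_T^L$.

Lift $\bar\chi$ to a monic $\chi\in T[Z]$. Both $\mu(y)$ and $\chi(y)$ annihilate $M_\eta$, the latter by Cayley--Hamilton. Since $\Res(\mu,\chi)\in(\mu,\chi)T[Z]$, the resultant annihilates the nonzero free $\Lambda_\eta$-module $M_\eta$. It is therefore zero in $T/\mm_T^L\subseteq\Lambda_\eta$.
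\end{proof}

The second ingredient says that, near a reduced equidimensional ring, the multiplicity controls the whole associated graded ring.

\begin{proposition}
\label{prop_multiplicity}
Let $A$ be reduced and equidimensional of dimension $d\ge1$, and let $\fa$ be $\nn$-primary. Let $(B_n)$ approximate $A$, with $\dim B_n=d$ and $e(\fa,B_n)\ge e(\fa,A)$ for $n\gg0$. Then $\gr_\fa(A)\to\gr_\fa(B_n)$ is bijective for $n\gg0$.
\end{proposition}

\begin{proof}
Put $\cR=\cR(A)$ and $\cN=\prod_\pp\cN(A/\pp)$, where $\pp$ runs over the minimal primes of $A$. As $A$ is reduced, $\cR\subseteq\cN$ is a finite extension. By the Artin--Rees lemma, there is an $L\ge1$ with $u^L\cN\cap\cR\subseteq u\cR$.

For $n\gg0$, let $\cK$ be the kernel of the surjection $\cR/(u^L)\to\cR(B_n)/(u^L)$ of Lemma \ref{lem_surjection}. Then
\begin{equation}
\label{eq_growth}
\lim_{i\to\infty}\frac{\ell(\cK_i)}{i^{d-1}}=\frac{L\,\bigl(e(\fa,A)-e(\fa,B_n)\bigr)}{(d-1)!}\le0 .
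\end{equation}
Let $g\in\cR$ be a homogeneous element whose class lies in $\cK$, and suppose that $g\notin u^L\cN$. Then $(u^L\cN:g)$ is contained in an associated prime $\PP$ of $\cN/(u^L)$. So the submodule of $\cK$ generated by $g$ maps onto a shift of $\cR/(\PP\cap\cR)$. By Lemma \ref{lem_normalization} and equidimensionality, the latter is a standard graded $\kk$-algebra of dimension $d$. This contradicts \eqref{eq_growth}.

Hence $g\in u^L\cN\cap\cR\subseteq u\cR$. Thus $\cK\subseteq(u)$, and our surjection is bijective modulo $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_domain}]
Let $d=\dim A$. If $d=0$, then $I=\nn$, and $J_n=\nn$ for $n\ge2$ by Nakayama's lemma. So assume $d\ge1$.

Choose $T\subseteq A$ as in Theorem \ref{thm_CG}, with regular system of parameters $t_1,\ldots,t_d$. Lift $t_i$ to $\tau_i\in S$, and put $\fa=I+(\tau_1,\ldots,\tau_d)$. The rank $r$ of $A$ over $T$ equals $e(\fa,A)$ by \cite[Theorem 14.8]{Mat86}. By separability, some $y\in A$ generates the extension of fraction fields. Its minimal polynomial $\mu$ has degree $r$, and it lies in $T[Z]$ since $T$ is normal.

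As $\mu$ is irreducible over the fraction field of $T$, for $1\le e<r$ the equation
\[
\Res(\mu,\;Z^e+Y_1Z^{e-1}+\cdots+Y_e)=0
\]
has no solution $(Y_1,\ldots,Y_e)\in T^e$. By Theorem \ref{thm_Artin}, there is an $L\ge2$ such that none of these finitely many equations has a solution modulo $\mm_T^L$.

Choose primes $P_n\supseteq J_n$ such that $D_n=S/P_n$ has dimension $d$. The sequence $(D_n)$ also approximates $A$. For $n\gg0$ we have $I\subseteq P_n+\fa^L$. This gives $\fa D_n=(\tau_1,\ldots,\tau_d)D_n$ by Nakayama's lemma. It also gives a homomorphism
\[
\rho\colon T\subseteq A\longrightarrow S/(P_n+\fa^L)=D_n/\fa^LD_n ,
\]
and the image of $y$ in $D_n/\fa^LD_n$ is a root of $\mu$. By Lemma \ref{lem_resultant} and the choice of $L$, we get $e(\fa,D_n)\ge r=e(\fa,A)$.

By Proposition \ref{prop_multiplicity}, the composite of the surjections
\[
\gr_\fa(A)\longrightarrow\gr_\fa(B_n)\longrightarrow\gr_\fa(D_n)
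\]
is bijective for $n\gg0$. So both maps are bijective. The injectivity of the second, together with Krull's intersection theorem, shows that $B_n=D_n$. Hence $B_n$ is a domain. The bijectivity of the first gives the equality of Hilbert functions, by Lemma \ref{lem_resolution}(ii).
\end{proof}

In terms of ideals, we obtain the following dichotomy.

\begin{corollary}
\label{cor_ideals}
Let $(R,\mm)$ be a local ring and $P$ an ideal such that $P\what R$ is prime. There is an $N$ such that every ideal $Q$ with $Q+\mm^N=P+\mm^N$ is prime or satisfies $\dim R/Q<\dim R/P$.
\end{corollary}

\begin{proof}
The ring $R/Q$ is $N$-close to $\what R/P\what R$. Apply Theorem \ref{thm_domain} and Remark \ref{rem_sequences}.
\end{proof}

We turn to normality and reducedness. Both will follow from a comparison of singular loci.

\begin{theorem}
\label{thm_singular}
Let $(B_n)$ approximate $A$, and suppose that every $B_n$ has the same Hilbert function as $A$. Then for $n\gg0$ and each $\qq\in\Sing B_n$, there is $\pp\in\Sing A$ with $\dim A/\pp=\dim B_n/\qq$ and $\depth A_\pp\le\depth(B_n)_\qq$.
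\end{theorem}

The plan is to take limits of curves in the singular loci of the $B_n$. We first need enough derivations. The next lemma is a form of Nagata's Jacobian criterion (see \cite[\S30]{Mat86}).

\begin{lemma}
\label{lem_derivations}
Let $\pp$ be a prime of $S$. Put $h=\Ht\pp$ if $\kappa(\pp)$ has characteristic zero, and $h=\Ht\pp-1$ otherwise. There are $y_1,\ldots,y_h\in\pp$ and derivations $\partial_1,\ldots,\partial_h\colon S\to S$ with $\det(\partial_iy_j)\notin\pp$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm_CG} to $S/\pp$, obtaining $T$ and $z_1,\ldots,z_m$. In both cases $m=s-h$. By Lemma \ref{lem_lift} with $C$ in place of $S$, the map from $C$ onto the coefficient ring of $T$ lifts to a map $C\to S$. The induced endomorphism of $S=C[\![x_1,\ldots,x_s]\!]$ fixing the $x_i$ is surjective, so it is an automorphism. After this change of coefficient ring, we may assume that $C\subseteq S$ maps onto the coefficient ring of $T$.

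Consider the derivations $\partial=\sum_ic_i\,\partial/\partial x_i\colon S\to\kappa(\pp)$, with $c_i\in\kappa(\pp)$, that vanish on $\pp$. They induce derivations on $S/\pp$. If such a $\partial$ kills $z_1,\ldots,z_m$, then it kills $T$ by the chain rule, and hence $S/\pp$ by separability. In that case $c_i=\partial(x_i)=0$ for all $i$. So these $\partial$ form a vector space of dimension at most $m$. The Jacobian matrix of a generating set of $\pp$ therefore has rank at least $s-m=h$ over $\kappa(\pp)$.
\end{proof}

Fix a non-principal ultrafilter on the positive integers. We say that a statement holds for \emph{almost all} $n$ if it holds on a member of the ultrafilter.

\begin{definition}
Let $(\qq_n)$ be a sequence of primes of $S$ with $\dim S/\qq_n=1$. The normalization $V_n$ of $S/\qq_n$ is a complete discrete valuation ring. Let $v_n\colon S\to[0,\infty]$ be induced by its valuation, scaled so that the minimum of $v_n$ on $\nn$ is $1$. For $g\in S$, let $v(g)\in[0,\infty]$ be the limit of $v_n(g)$ along the ultrafilter. The \emph{limit} of $(\qq_n)$ is
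\[
\pp=\{g\in S\mid v(g)=\infty\}.
\]
\end{definition}

Since $v(gg')=v(g)+v(g')$ and $v(g+g')\ge\min\{v(g),v(g')\}$, the limit $\pp$ is a prime ideal. The minimum of $v$ on a finite generating set of $\nn$ is $1$, so $\pp\ne\nn$. If $g_n\in\qq_n$ and $g_n\to g$, then $v_n(g)=v_n(g-g_n)\to\infty$, so $g\in\pp$.

\begin{proposition}
\label{prop_parameters}
Let $\pp$ be the limit of $(\qq_n)$. For $1\le j\le c$, let $f_{j,n}\in\qq_n$ converge to $f_j$. If $f_1,\ldots,f_c$ is part of a regular system of parameters of $S_\pp$, then $f_{1,n},\ldots,f_{c,n}$ is part of a regular system of parameters of $S_{\qq_n}$ for almost all $n$.
\end{proposition}

\begin{proof}
Let $r=\Ht\pp$. Take $h$, $y_j$ and $\partial_i$ from Lemma \ref{lem_derivations}, and put $\Delta=\det(\partial_iy_j)_{i,j\le h}$. If $\kappa(\pp)$ has characteristic $p>0$, then $h=r-1$, and we put $y_r=p$.

Extend $f_1,\ldots,f_c$ to a regular system of parameters $f_1,\ldots,f_r\in\pp$ of $S_\pp$. Choose $b\notin\pp$ with $by_j\in(f_1,\ldots,f_r)$ for $1\le j\le r$. Since $b^r\Delta\notin\pp$, we can fix an integer $K>v(b^r\Delta)$. As $\pp$ is finitely generated, almost all $n$ satisfy
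\[
v_n\ge K\text{ on }\pp,\qquad v_n(b^r\Delta)<K,\qquad f_{j,n}-f_j\in\nn^{2K}\text{ for }j\le c .
\]
Fix such an $n$. Put $V=V_n$ and $\overline V=V/\nn^KV$, and let $\fb$ be the kernel of $S\to\overline V$. Then $\fb$ contains $\pp$, $\qq_n$ and $\nn^K$, but not $b^r\Delta$.

\textbf{Claim:} There are $S$-linear maps $\theta_1,\ldots,\theta_r\colon\fb\to\overline V$ such that
\begin{enumerate}[\quad \rm (a)]
\item $\det(\theta_i(y_j))_{i,j\le r}=\Delta$ in $\overline V$;
\item the restriction of each $\theta_i$ to $\qq_n$ lifts to an $S$-linear map $\tilde\theta_i\colon\qq_n\to V$.
\end{enumerate}

For $i\le h$, let $\theta_i$ and $\tilde\theta_i$ be induced by $\partial_i$. They are linear by the Leibniz rule. This settles the case $h=r$.

Now let $h=r-1$, so that $p\in\pp\subseteq\fb$. Let $C'$ be a Cohen ring of the residue field of $V$, and choose a surjection $W=C'[\![z]\!]\to V$ sending $z$ to a uniformizer. Write $\nn^KV=z^\lambda V$, where $\lambda\ge1$. Since $p\in z^\lambda V$, the kernel of $W\to V$ contains an element
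\[
E=p-z^\lambda w,\qquad w\in W .
\]
The elements $E,z$ form a regular system of parameters of $W$. So $V=W/(E)$ and $\overline V=W/(E,z^\lambda)$. By Lemma \ref{lem_lift}, the map $S\to V$ lifts to $\sigma\colon S\to W$. For $g\in\fb$, write
\[
\sigma(g)=\alpha E+\beta z^\lambda,\qquad\alpha,\beta\in W,
\]
and let $\theta_r(g)$ be the class of $\alpha$ in $\overline V$. Since $E,z^\lambda$ is a regular sequence, $\theta_r$ is well defined and $S$-linear. For $g\in\qq_n$ we have $\sigma(g)\in(E)$, and we let $\tilde\theta_r(g)$ be the class of $\sigma(g)/E$ in $V$. This gives (b). Finally $\theta_r(p)=1$, while $\theta_i(p)=0$ for $i<r$. This gives (a), and the claim is proved.

In $\overline V$, the nonzero element $b^r\Delta=\det(\theta_i(by_j))$ is a multiple of $\det(\theta_i(f_j))$. By Laplace expansion, the matrix $(\theta_i(f_j))_{i\le r,\,j\le c}$ has a nonzero $c\times c$ minor. Each $\theta_i$ kills $\fb^2\supseteq\nn^{2K}$, so this matrix equals $(\theta_i(f_{j,n}))$. Its lift $(\tilde\theta_i(f_{j,n}))$ therefore has rank $c$ over the fraction field $\kappa(\qq_n)$ of $V$. The $\tilde\theta_i$ induce linear forms on the cotangent space $\qq_n\otimes_S\kappa(\qq_n)$. So $f_{1,n},\ldots,f_{c,n}$ are linearly independent in that space.
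\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_singular}]
We regard primes of $A$ and $B_n$ as primes of $S$. By the hypothesis on Hilbert functions, the surjection $\gr_\nn(A)\to\gr_\nn(B_n)$ is bijective for $n\gg0$. So we have the resolutions of Lemma \ref{lem_resolution}(i). Write $\phi_1=(f_1,\ldots,f_m)$ and $\phi_{1,n}=(f_{1,n},\ldots,f_{m,n})$.

Suppose that the theorem fails. After passing to a subsequence, there are primes $\qq_n'\in\Sing B_n$ for which no suitable $\pp$ exists, and for which the numbers
\[
j=\dim S/\qq'_n\qquad\text{and}\qquad l=\pd_{S_{\qq_n'}}(B_n)_{\qq'_n}
\]
do not depend on $n$. Consider the closed set
\[
\Sigma=\{\pp\in\Sing A\mid\pd_{S_\pp}A_\pp\ge l\}.
\]
If $\pp\in\Sigma$ and $\dim S/\pp=j$, then $\Ht\pp=\Ht\qq'_n$, and the Auslander--Buchsbaum formula gives $\depth A_\pp\le\depth(B_n)_{\qq'_n}$. We have assumed that no such $\pp$ exists. Hence $\Sigma$ is empty or has dimension less than $j$.

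Suppose that $j=0$. Then $B_n$ is singular, and so is $A$, which has the same Hilbert function. For $n\gg0$ the two resolutions agree modulo $\nn$, so $\pd_SA=l$. Thus $\nn\in\Sigma$, a contradiction.

So $j\ge1$. Choose $z_1,\ldots,z_{j-1}\in\nn$ with $\Sigma\cap V(z_1,\ldots,z_{j-1})\subseteq\{\nn\}$. Choose primes $\qq_n\supseteq\qq'_n+(z_1,\ldots,z_{j-1})$ with $\dim S/\qq_n=1$. Then $(B_n)_{\qq_n}$ is singular and has projective dimension at least $l$ over $S_{\qq_n}$. The limit $\pp$ of $(\qq_n)$ contains $I$ and the $z_i$, and $\pp\ne\nn$. Hence $\pp\notin\Sigma$. We obtain a contradiction by showing that $\pp\in\Sigma$.

If a minor of $\phi_i$ lies outside $\pp$, then its value under $v$ is finite. So the corresponding minor of $\phi_{i,n}$ lies outside $\qq_n$ for almost all $n$. Thus the rank of $\phi_{i,n}$ over $\kappa(\qq_n)$ is at least the rank of $\phi_i$ over $\kappa(\pp)$. For almost all $n$ and all $i$, it follows that
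\begin{equation}
\label{eq_Tor}
\dim_{\kappa(\qq_n)}\Tor_i^S(B_n,\kappa(\qq_n))\le\dim_{\kappa(\pp)}\Tor^S_i(A,\kappa(\pp)).
\end{equation}
Taking $i=l$, we get $\pd_{S_\pp}A_\pp\ge l$.

Suppose that $A_\pp$ is regular. After renumbering, $I_\pp$ is minimally generated by $f_1,\ldots,f_c$, and these form part of a regular system of parameters of $S_\pp$. By \eqref{eq_Tor} with $i=1$, the ideal $(J_n)_{\qq_n}$ needs at most $c$ generators for almost all $n$. By Proposition \ref{prop_parameters}, its elements $f_{1,n},\ldots,f_{c,n}$ form part of a regular system of parameters of $S_{\qq_n}$ for almost all $n$. They are then independent in $J_n\otimes_S\kappa(\qq_n)$, so they generate $(J_n)_{\qq_n}$. This makes $(B_n)_{\qq_n}$ regular, which it is not. Hence $A_\pp$ is singular, and $\pp\in\Sigma$.
\end{proof}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm_intrinsic}]
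We use Remark \ref{rem_sequences}. Part (1) follows from Theorem \ref{thm_domain}. Part (2) follows from Proposition \ref{prop_multiplicity} with $\fa=\nn$ if $\dim A\ge1$, and from (1) if $A$ is a field. The first assertion of (3) follows from Theorem \ref{thm_singular}, and it implies the inequality of dimensions.

A noetherian ring satisfies both $(R_\nu)$ and $(S_{\nu+1})$ exactly when its depth at every singular prime is at least $\nu+1$. So this pair of conditions passes from $A$ to $\what B$. By Serre's criteria \cite[\S23]{Mat86}, the cases $\nu=0$ and $\nu=1$ are reducedness and normality.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $A$ be the completion of $R/(a_1,\ldots,a_r)$, and let $B=R/(a_1+\delta_1,\ldots,a_r+\delta_r)$ with $\delta_i\in\mm^N$. Then $B$ is $N$-close to $A$. For $N\gg0$, Theorem \ref{thm_MQS} shows that they have the same Hilbert function, hence the same dimension. By Theorem \ref{thm_intrinsic}, if $A$ is a domain (resp.\ normal, reduced), then so is $\what B$. These properties descend to $B$ by faithful flatness.

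For (1)--(3), it remains to check that the property in question passes from $R/(a)$ to its completion. In (1), the domain $R/(a)$ is excellent and Henselian. If two nonzero elements of its completion had product zero, Theorem \ref{thm_Artin} for the equation $Y_1Y_2=0$ would give two such elements in $R/(a)$, which is impossible. For (2), see \cite[Theorem 32.2]{Mat86}. For (3), see \cite[Tag 07NZ]{Stacks}.

For (4), let $A=\what R/(a)$ and $B=R/(a+\delta)$, with $\delta\in\mm^N$ and $N\gg0$. Both have dimension $d=\dim R-1$. Since $R$ is equidimensional and universally catenary, $\what R$ is equidimensional \cite[Theorem 31.7]{Mat86}. By the principal ideal theorem, so is $\what B$. The formal fibers of $R/(a)$ are regular, so $A$ satisfies $(R_\nu)$ by \cite[Theorem 23.9]{Mat86}. Given $\qq\in\Sing\what B$, take $\pp$ as in Theorem \ref{thm_intrinsic}(3). Then
\[
\Ht\qq=d-\dim\what B/\qq=d-\dim A/\pp\ge\Ht\pp>\nu .
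\]
So $\what B$ satisfies $(R_\nu)$, and by faithful flatness so does $B$.
\end{proof}

In contrast with reducedness, the condition $(R_0)$ alone does not perturb for all complete local rings.

\begin{example}
\label{ex_R0}
Let $R=\kk[\![x,y,z,w]\!]/(wx,wy^2)$. Its associated primes are $(w)$ and $(x,y)$, so $a=w-x$ is regular. The ring $R/(a)\cong\kk[\![x,y,z]\!]/(x^2,xy^2)$ satisfies $(R_0)$, because its localization at the only minimal prime $(x)$ is a field. For every $N\ge1$, however,
\[
R/(a-z^N)\cong\kk[\![x,y,z]\!]/\bigl((x+z^N)x,\,(x+z^N)y^2\bigr).
\]
The localization of this ring at $(x,y)$ is artinian of length two. So $(R_0)$ fails.
\end{example}

\begin{rem}
(1) The condition on multiplicities in Theorem \ref{thm_intrinsic}(2) cannot be omitted. For $N\ge2$, the non-reduced ring $\kk[\![x,y]\!]/(xy,y^N)$ is $N$-close to $\kk[\![x,y]\!]/(xy)$ and has the same dimension.

(2) Our proofs give no explicit value of $N$. No bound can depend on the Hilbert function alone. Indeed, the domains $\kk[\![x,y]\!]/(y^2-x^{2n+1})$, $n\ge1$, all have the Hilbert function of $\kk[\![x,y]\!]/(y^2)$, and the $n$-th of them is $(2n+1)$-close to that ring.
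\end{rem}

\end{document}
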